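\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lp}{\operatorname{loop}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[A reciprocity law for principal graphs]
{Cyclotomic measures and a reciprocity law for principal graphs of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L37 (18M20, 46L67, 43A05)}
\keywords{Subfactor, Principal graph, Spectral measure, Frobenius-Schur indicator}

\begin{abstract}
The traces of the rotations of a subfactor planar algebra are the moments of a
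positive measure on the unit circle. We study the arithmetic of this measure, at
any index and any depth, when the planar algebra is defined over a finitely
generated field. This covers all finite skein theories and all commuting square
subfactors. The atoms of the measure are roots of unity, and in the rational case
the whole measure is cyclotomic. The principal graph obeys a reciprocity law: for
large primes $p$, the number of loops of length $2p$ is congruent modulo $p$ to an
integer which depends only on the class of $p$ modulo a fixed number. If the
Poincar\'e series is algebraic, the masses of the atoms and bands of the spectral
measure are cyclotomic numbers. These results extend the cyclotomicity theorem for
the Jones index from finite to infinite depth.
\end{abstract}
\maketitle

\section*{Introduction}

Let $N\subset M$ be an extremal subfactor of finite index $\lambda$, with planar
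algebra $P=(P_k)$. The dimension of $P_k$ is the number $\lp(2k)$ of based loops of
length $2k$ on the principal graph. These numbers are the coefficients of the
Poincar\'e series $f(z)$, and they determine Jones' series $\Theta$
(\cite{jo2}, \cite{jo3}). For $\lambda\le4$, Banica and Bisch encode them in a
measure $\varepsilon$ on the unit circle, and find that it is made of roots of
unity and of the uniform measure \cite{bb}. They ask for a version of
$\varepsilon$ above index $4$ which would carry structural information, and for a
similar invariant of quantum groups.

One arithmetic statement is known above index $4$ for all subfactors of finite
depth: the index is a cyclotomic integer (\cite{dbg}, \cite{cg}, \cite{eno}). This
comes from the $S$-matrix of the Drinfeld center. At infinite depth there is no such
matrix, and the index can be any number $\ge4$. We show here that cyclotomicity
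survives nevertheless, in the rotations of $P$ and in the loop numbers.

Let $\rho_k$ be the rotation on $P_k$. There is a positive measure $m$ on the unit
circle, of mass $\lambda$, whose $k$-th moment is the trace of $\rho_k$. We call it
the rotation measure. Here are some examples:
\begin{eqnarray*}
\text{subgroup of }SU(2)&\to&2\delta_1+2\varepsilon'\\
\text{Temperley-Lieb, }\lambda\ge4&\to&2\delta_1+(\lambda-2-u-u^{-1})\,du\\
\text{diagonal subfactor of }g_1,\ldots,g_s&\to&
\textstyle\sum_{i,j}e_{{\rm ord}(g_ig_j^{-1})}
\end{eqnarray*}

In this table $\varepsilon'$ is the image of $\varepsilon$ under $u\to u^2$, the
measure $e_n$ is uniform on the $n$-th roots of unity, and $e_\infty=du$ is uniform
on the circle.

Assume now that $P$ is defined over a finitely generated subfield of $\C$. This is
so if $P$ has finite depth, if it has a finite skein theory, or if it comes from a
finite dimensional commuting square. We prove the following.

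\begin{enumerate}
\item Outside a set of arbitrarily small density, the moments of $m$ are eventually
periodic, and all atoms of $m$ are roots of unity (Theorem 3.1). If the moments are
rational, or more generally have bounded Galois conjugates, then $m$ consists of
finitely many atoms and a density which is a trigonometric polynomial (Theorem 3.2).

\item There are a modulus $L$ and an integer valued function $r$ on
$(\Z/L)^\times$, with $|r|\le\lambda$, such that
$$\lp(2p)\equiv r(p)\pmod p$$
for all but finitely many primes $p$ (Theorem 4.1). We call this the reciprocity law.

\item If $f$ is algebraic, there are algebraic functions $g_j$ and cyclotomic
numbers $\gamma_j$ such that
$$f(z)\,\frac{dz}{z}=dg_0+\sum_j\gamma_j\,\frac{dg_j}{g_j}.$$
All atoms and bands of the spectral measure of the principal graph then have
cyclotomic masses (Theorems 5.1 and 5.2).
\end{enumerate}

At finite depth, (3) gives back the cyclotomicity of the index of an irreducible
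subfactor, by a proof which does not use modular categories. At infinite depth the
statements seem to be new. They apply for instance to every Hadamard subfactor,
whether or not its principal graph is known. For a compact quantum group of Kac
type, $m$ is the eigenvalue distribution of the fundamental unitary, and (1) is a
quantum counterpart of a theorem of Rains on compact Lie groups \cite{ra}.

The traces of the rotations are the higher Frobenius-Schur indicators of Ng and
Schauenburg \cite{ns1}. They proved periodicity for fusion categories, using the
twists of the center \cite{ns2}. The existence of $m$ is a form of the positivity of
the trace on the tube algebra (\cite{gj}, \cite{psv}), and we regard it as a
preliminary. The new step is to combine positivity and integrality through Helson's
theorem on idempotent measures \cite{he}. Taking $p$-th powers inside a trace goes
back to Zalesskii \cite{za}. The passage from congruences to logarithmic derivatives
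follows an idea of Kontsevich for free groups \cite{ko}, see also \cite{dr}. For
arithmetic methods which detect infinite depth in commuting squares, see \cite{bin}.

Two questions remain open. We cannot remove the hypothesis on the field, although
Proposition 2.1 shows that an exception would come with uncountably many Galois
conjugates. Over a general finitely generated field, we also cannot remove the small
exceptional set in (1).

Section 1 constructs the measure, and section 2 discusses fields of definition. The
three results above are proved in sections 3, 4 and 5. Section 6 deals with quantum
groups and Hadamard matrices.

\section{The rotation measure}

It is convenient to work with an object $Y$ of a rigid $C^*$-tensor category with
simple unit, equipped with its standard duality (see \cite{nt}). We write $Y^k$ for
the tensor powers, $d(U)$ for the dimension of an object $U$, and
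$$d=d(Y),\qquad P_k=\Hom(1,Y^k),\qquad a_k=\dim P_k.$$

For an extremal subfactor we take the $N$-$N$ bimodule $Y=L^2(M)$. Then $d=\lambda$,
the spaces $P_k$ are those of the planar algebra, and $a_k=\lp(2k)$.

We denote by $\Tr$ the categorical trace, and by $\tr$ the trace of a linear map.
Closing the rightmost string gives maps
$$E:\Hom(A\otimes Y,B\otimes Y)\to\Hom(A,B)$$
which satisfy $\Tr(S\,E(T))=\Tr((S\otimes1)T)$. On the Hilbert space
$H_{jk}=\Hom(Y^k,Y^j)$, with scalar product $\Tr(S^*T)$, consider the operator
$$\Phi_{jk}(T)=E(1_Y\otimes T).$$

The operator $\Phi_{00}$ is multiplication by $d$. For $l\ge1$ the operator
$\rho_l=\Phi_{l0}$ is the rotation on $P_l$, and it satisfies $\rho_l^l=1$
(\cite{jo2}, \cite{ns1}). For $b\ge1$ and $l\ge1$ we put
$$t_b(l)=\tr(\rho_l^b),\qquad t_b(0)=d^b,\qquad t_b(-l)=\overline{t_b(l)}.$$

\begin{lemma}
For $j\ge k\ge0$ we have $\tr(\Phi_{jk}^b)=t_b(j-k)$.
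\end{lemma}

\begin{proof}
Let $k\ge1$, and let $J:H_{j-1,k-1}\to H_{jk}$ be the map $T\to1_Y\otimes T$. We have
$\Phi_{j-1,k-1}=EJ$. Adding a string on the left commutes with closing a string on
the right, so we also have $\Phi_{jk}=JE$. The $b$-th powers of $EJ$ and $JE$ have the
same trace, and this reduces the statement to $k=0$, where it is the definition.
\end{proof}

\begin{proposition}
For every $b\ge1$ there is a positive measure $m_b$ on $\T$ such that
$$\int_\T u^l\,dm_b(u)=t_b(l)$$
for all $l\in\Z$. In particular $|t_b(l)|\le d^b$.
\end{proposition}

\begin{proof}
Let $U$ run through the simple objects. For each $k$ choose a set $W_k(U)$ of
isometries $U\to Y^k$ with orthogonal ranges, filling the $U$-isotypic part of $Y^k$.
We put
$$v_k(U)=\sum_{w\in W_k(U)}(1_{Y^b}\otimes w^*)(w\otimes1_{Y^b})
\in\Hom(U\otimes Y^b,Y^b\otimes U).$$

For fixed $k$ only finitely many of these are nonzero. So $v_k$ is a vector in the
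direct sum of the above spaces, with scalar product
$$\langle x,y\rangle=\sum_Ud(U)^{-1}\Tr(y(U)^*x(U)).$$

The morphisms $T=d(U)^{-1/2}w'w^*$, with $w\in W_k(U)$ and $w'\in W_j(U)$, form an
orthonormal basis of $H_{jk}$. Since $\Phi_{jk}^b(T)=E^b(1_{Y^b}\otimes T)$, we get
\begin{eqnarray*}
\tr(\Phi_{jk}^b)
&=&\sum_T\Tr\big((T^*\otimes1)(1\otimes T)\big)\\
&=&\sum_{U,w,w'}d(U)^{-1}
\Tr\big((w'^*\otimes1)(1\otimes w')(1\otimes w^*)(w\otimes1)\big)\\
&=&\langle v_k,v_j\rangle.
\end{eqnarray*}

By Lemma 1.1 we have $\langle v_k,v_j\rangle=t_b(j-k)$ for $j\ge k$, hence for all
$j,k$ by conjugation. Thus $t_b$ is positive definite on $\Z$, and the theorem of
Herglotz gives $m_b$.
\end{proof}

\begin{definition}
The rotation measure of $Y$ is $m=m_1$.
\end{definition}

Let us check the table in the introduction. For a closed subgroup $G\subset SU(2)$,
with character $\chi$ and eigenvalues $u^{\pm1}$, the space $P_l$ consists of the
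invariants in $M_2(\C)^{\otimes l}$, and $\rho_l$ is the cyclic shift. Therefore
$$t_1(l)=\int_G|\chi(g^l)|^2\,dg=2+2\int_\T u^{2l}\,d\varepsilon(u).$$

In the Temperley-Lieb case $\rho_l$ permutes the basis of diagrams. It fixes one
diagram for $l=1$ and two diagrams for $l\ge2$. For a diagonal subfactor it permutes
a basis of words, and the fixed words correspond to the pairs $(i,j)$ with
$(g_ig_j^{-1})^l=1$.

\section{Fields of definition}

We write $\zeta_n=e^{2\pi i/n}$. The numbers $t_b(l)$ with $l\ge1$ are sums of roots
of unity. All that we need from the field of definition is the following property.

\begin{definition}
We say that $Y$ has finite conductor if there is an integer $c\ge1$, called a
conductor, such that $t_b(l)\in\Q(\zeta_c)$ for all $b,l\ge1$.
\end{definition}

\begin{lemma}
Let $K\subset\C$ be a finitely generated field, and assume that each $\rho_l$ has a
matrix with entries in $K$. Then $Y$ has finite conductor.
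\end{lemma}

\begin{proof}
The numbers $t_b(l)$ lie in $K\cap\Q^{ab}$, where $\Q^{ab}$ is the union of the
cyclotomic fields. A subfield of a finitely generated field is finitely generated.
So $K\cap\Q^{ab}$ has finite degree, and is contained in some $\Q(\zeta_c)$.
\end{proof}

\begin{proposition}
A subfactor planar algebra $P$, of modulus $\delta=\sqrt\lambda$, has finite
conductor in each of the following cases.
\begin{enumerate}
\item $P$ has finitely many generators, and finitely many relations suffice to
evaluate all closed diagrams.
\item $P$ has finite depth.
\item $P$ comes from a symmetric Markov commuting square of finite dimensional
$C^*$-algebras.
\item The Galois conjugates of $P$ by the automorphisms of $\C$ fixing $\delta$ form
only countably many isomorphism classes of planar algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $K$ be generated by $\delta$ and by the coefficients of the relations. Then
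all closed diagrams have values in $K$. Choose a basis of $P_l$ consisting of tangles
labeled by generators. The bilinear form obtained by joining two diagrams is
nondegenerate on $P_l$, and takes values in $K$ on labeled tangles. Thus every labeled
tangle has its coordinates in $K$. This applies to the rotated basis vectors, and we
can use Lemma 2.1.

(2) Such a planar algebra is finitely presented \cite{kt}, so (1) applies.

(3) Let $K$ be generated by $\delta$, the square roots of the weights of the trace,
the entries of the connection and their complex conjugates. By Ocneanu compactness,
$P_l$ is the space of flat elements in the span of the loops of length $2l$ on a
finite graph (\cite{js}, chapter 5, and \cite{jo2}, section 2.11). Flatness is a
system of linear equations over $K$, and the rotation of loops has its matrix over
$K$. We can again use Lemma 2.1.

(4) Let $F\subset\Q^{ab}$ be generated by the numbers $t_b(l)$, and let
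$F_0=F\cap\Q(\delta)$, which is a number field. Every element of
${\rm Gal}(F/F_0)$ extends to an automorphism $\sigma$ of $\C$ fixing $\delta$. The
conjugate $P^\sigma$ has rotation traces $\sigma(t_b(l))$, so different elements give
nonisomorphic planar algebras. If $F$ had infinite degree, then ${\rm Gal}(F/F_0)$
would be uncountable.
\end{proof}

The conjugates in (4) have the same modulus and the same principal graph as $P$. They
need not be positive.

\section{Cyclotomic measures}

We use the word cyclotomic in a wider sense than \cite{bb}, where only two densities
are allowed.

\begin{definition}
A measure on $\T$ is cyclotomic if it has the form
$$R(u)\,du+\sum_{\zeta}w_\zeta\,\delta_\zeta$$
where $R$ is a Laurent polynomial and $\zeta$ runs through a finite set of roots of
unity.
\end{definition}

The periodic sequences are exactly the moment sequences of the complex measures
supported by finitely many roots of unity. So a measure is cyclotomic if and only if
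its moments agree with a periodic sequence at all but finitely many $l\in\Z$.

Helson's theorem states that a complex measure on $\T$ whose moments are all $0$ or
$1$ is cyclotomic (\cite{he}, see also \cite{ru}, chapter 3). The same is then true
when the moments take finitely many values. Indeed, moment sequences form an algebra
under pointwise multiplication, so the indicator function of each level set is a
moment sequence, by Lagrange interpolation.

We say that a sequence is eventually periodic on $A\subset\Z$ if it agrees with a
periodic sequence at all but finitely many elements of $A$.

\begin{lemma}
Let $s(l)$ be the moments of a positive measure on $\T$, and let $A=-A$ be a periodic
subset of $\Z$. Assume that the numbers $s(l)$, with $l\in A$ and $l>0$, are algebraic
integers in a fixed number field, and that their Galois conjugates are uniformly
bounded. Then $s$ is eventually periodic on $A$.
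\end{lemma}

\begin{proof}
A number field contains only finitely many algebraic integers with conjugates below a
given bound. Since $s(-l)=\overline{s(l)}$, the sequence $1_A\cdot s$ takes finitely
many values. It is a product of two moment sequences, hence a moment sequence, and
Helson's theorem applies.
\end{proof}

The measure $m$ alone gives no control on the conjugates of its moments. For this we
use the measures $m_b$ with $b>1$.

\begin{theorem}
Assume that $Y$ has finite conductor. For every $\eta>0$ and every integer $l_0\ne0$
there is a periodic set $A\subset\Z$, containing $l_0$ and of density $>1-\eta$, on
which the moments of $m$ are eventually periodic. All atoms of $m$ are roots of unity.
\end{theorem}

\begin{proof}
Let $c$ be a conductor. For each class $a\in(\Z/c)^\times$ choose a nonempty finite
set $B_a$ of primes which lie in this class and do not divide $l_0$. Let $A$ be the
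set of integers $l$ such that, for every $a$, some $b\in B_a$ does not divide $l$.
This is a symmetric periodic set containing $l_0$. Its complement has density at most
$$\sum_a\,\prod_{b\in B_a}\frac1b.$$

By Dirichlet's theorem we can choose the sets $B_a$ so that this is less than $\eta$.

Let $l\in A$ be positive, let $a\in(\Z/c)^\times$, and take $b\in B_a$ not dividing
$l$. Then $b$ is prime to $cl$. The automorphism $\zeta_{cl}\to\zeta_{cl}^b$ acts on
$\Q(\zeta_c)$ as the automorphism $\sigma_a:\zeta_c\to\zeta_c^a$, and it raises the
eigenvalues of $\rho_l$ to the power $b$. Therefore
$$\sigma_a(t_1(l))=t_b(l).$$

By Proposition 1.1 this has absolute value at most $d^b$, and only finitely many $b$
occur. Lemma 3.1 now gives the first assertion.

For the second one we use the formula
$$m(\{z\})=\lim_{n\to\infty}\frac1n\sum_{l=1}^nt_1(l)z^{-l}.$$

If $z$ is not a root of unity, the terms with $l\in A$ contribute $0$ to the limit,
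because $1_A\cdot t_1$ is eventually periodic. The other terms contribute at most
$d\eta$ in absolute value. Since $\eta$ is arbitrary, $m(\{z\})=0$.
\end{proof}

\begin{theorem}
Assume that $Y$ has finite conductor. Then $m$ is cyclotomic if and only if the Galois
conjugates of the numbers $t_1(l)$, $l\ge1$, are bounded. This holds whenever these
numbers are rational, or lie in a fixed imaginary quadratic field. In the rational
case the density $R$ has at most $e^{Cd}$ nonzero terms, where $C$ is an absolute
constant.
\end{theorem}

\begin{proof}
If the conjugates are bounded, we apply Lemma 3.1 with $A=\Z$. Conversely, the moments
of a cyclotomic measure take finitely many values. In $\Q$ or in an imaginary quadratic
field all conjugates of a number have the same absolute value, so the bound follows
from Proposition 1.1.

In the rational case the periodic part of $t_1$ is integer valued, so all coefficients
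of $R$ are integers, except possibly the constant one. The two parts of $m$ are
mutually singular, so $\|R\|_1\le d$. We use now the inequality of McGehee, Pigno and
Smith \cite{mps}: there is an absolute constant $C_0>0$ such that
$$\Big\|\sum_{j=1}^nx_ju^{k_j}\Big\|_1\ge C_0\sum_{j=1}^n\frac{|x_j|}{j}$$
for all integers $k_1<\ldots<k_n$. If $R$ has $n$ nonzero terms, this gives
$d\ge C_0(\log n-1)$. Since $d\ge1$ for $Y\ne0$, the estimate follows.
\end{proof}

\section{The reciprocity law}

We pass now from the rotations to the dimensions $a_k$. In this section and the next
one, $Y$ has finite conductor, and $c$ is a conductor. For $n,l\ge1$ we put
$$s_n(l)=t_n(nl)=\tr(\rho_{nl}^n),\qquad s_0(l)=1.$$

Note that $s_n(1)=a_n$ for all $n\ge0$.

\begin{lemma}
Let $n\ge0$, and let $l\ge1$ run through the integers prime to $c$.
\begin{enumerate}
\item The numbers $s_n(l)$ are integers, with $|s_n(l)|\le d^n$.
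\item They are eventually periodic in $l$.
\item For every prime $p$ not dividing $c$ we have
$s_{np}(l)\equiv s_n(pl)\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume $n\ge1$.

(1) The order of $\rho_{nl}^n$ divides $l$. So $s_n(l)$ is an algebraic integer in
$\Q(\zeta_l)\cap\Q(\zeta_c)=\Q$. The bound comes from Proposition 1.1.

(2) The numbers $s_n(l)$ are moments of the image of $m_n$ under $u\to u^n$. By (1) we
can apply Lemma 3.1 to the set of integers prime to $c$.

(3) Let $S=\rho_{npl}^n$, so that $\tr(S)=s_n(pl)$ and $\tr(S^p)=s_{np}(l)$. The
eigenvalues of $S$ are roots of unity. Hence $\tr(S^p)-\tr(S)^p$ is $p$ times an
algebraic integer. Both traces are rational integers by (1), and Fermat's little
theorem gives the result.
\end{proof}

\begin{theorem}
For every $n\ge1$ there are a modulus $L_n$ and a function
$r_n:(\Z/L_n)^\times\to\Z$, with $|r_n|\le d^n$, such that
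$$a_{np}\equiv r_n(p)\pmod p$$
for all but finitely many primes $p$. For a subfactor, the coefficients $\theta_p$ of
the Jones series satisfy
$$\theta_p\equiv r_1(p)-2\pmod p$$
for all but finitely many primes $p$.
\end{theorem}

\begin{proof}
Let $L_n$ be a multiple of $c$ which is an eventual period of $s_n$ on the integers
prime to $c$. Let $r_n(a)$ be the eventual value of $s_n$ on the class $a$. Lemma 4.1
with $l=1$ gives, for large $p$,
$$a_{np}=s_{np}(1)\equiv s_n(p)=r_n(p)\pmod p.$$

For a subfactor, let $\mu$ be the measure on $[0,\lambda]$ with moments $\lp(2k)$. The
Jones series is given by
\begin{eqnarray*}
\Theta(q)-q
&=&\frac{1-q}{1+q}\,f\left(\frac q{(1+q)^2}\right)\\
&=&\int\frac{1-q^2}{1-(y-2)q+q^2}\,d\mu(y).
\end{eqnarray*}

Thus $\theta_p=\int C_p(y-2)\,d\mu(y)$, where $C_p\in\Z[x]$ is defined by
$C_p(v+v^{-1})=v^p+v^{-p}$. We have $C_p(x)\equiv x^p$ modulo $p$, hence
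$C_p(y-2)\equiv y^p-2$. This gives $\theta_p\equiv\lp(2p)-2$, and we are done.
\end{proof}

For the graph $A_\infty$ we have $r_1=2$, which is the congruence satisfied by the
Catalan numbers. For $A_4$ the loop numbers are the Fibonacci numbers of odd index. We
have then $r_1(p)=1$ for $p\equiv\pm1$ modulo $5$, and $r_1(p)=2$ for $p\equiv\pm2$. So
the law holds in this case because of quadratic reciprocity.

\section{Algebraic Poincar\'e series}

We assume now in addition that $f(z)=\sum a_kz^k$ is algebraic over $\C(z)$. This is
the case for finite principal graphs, for the Temperley-Lieb and Fuss-Catalan
algebras, and for all the graphs in \cite{bb}.

We need two facts about differentials on a curve. The first one concerns a perfect
field of characteristic $p$ (see \cite{se}). The Cartier operator $\mathcal K$ is
additive on rational differentials, and does not increase the order of any pole. In a
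local parameter $z$ it is given by
$$\mathcal K\Big(\sum_nx_nz^n\,\frac{dz}z\Big)=\sum_nx_{pn}^{1/p}z^n\,\frac{dz}z.$$

We have $\mathcal K\xi=0$ if and only if $\xi=dg$, and $\mathcal K\xi=\xi$ if and only
if $\xi=dg/g$, for some rational function $g$.

The second fact concerns a rational differential $\xi$ on a curve over a number field
(\cite{an}, \cite{cc}, see \cite{cl}, section 2). If $\xi$ has the form $dg$ modulo
almost all primes, then $\xi$ has this form, by a theorem of Andr\'e. If $\xi$ has the
form $dg/g$ modulo almost all primes, then a positive integer multiple of $\xi$ has
this form, by a theorem of D. and G. Chudnovsky.

\begin{theorem}
There are an integer $L$, numbers $\gamma_1,\ldots,\gamma_L\in\Q(\zeta_L)$, and
functions $g_0,\ldots,g_L\in\overline\Q(z,f)$, such that
$$f(z)\,\frac{dz}z=dg_0+\sum_{j=1}^L\gamma_j\,\frac{dg_j}{g_j}.$$
\end{theorem}

\begin{proof}
Since $f$ has integer coefficients, it is algebraic over $\Q(z)$. Let $\Sigma$ be the
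smooth projective curve with function field $\Q(z,f)$. The inclusion of this field in
$\Q((z))$ gives a rational point with local parameter $z$. In particular $\Sigma$ is
geometrically connected.

Let $\omega=f\,dz/z$, let $D$ be its divisor of poles, and let $V$ be the finite
dimensional $\Q$-vector space of differentials whose poles are bounded by $D$. Each
$\xi\in V$ has an expansion
$$\xi=\sum_{n\ge0}\xi(n)z^n\,\frac{dz}z.$$

Choose $h\ge0$ at least equal to the degree of $D$ plus the degree of a canonical
divisor. Counting zeros shows that $\xi$ is determined by $\xi(0),\ldots,\xi(h)$.

We fix a lattice in $V$, and discard finitely many primes. For the remaining primes
$p$, the curve has good reduction, the lattice reduces to the corresponding space $V_p$
in characteristic $p$, and the expansions commute with reduction. An element of $V_p$
is again determined by its first $h+1$ coefficients, and $\mathcal K$ preserves $V_p$.

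Let $L$ be a common multiple of $c,L_1,\ldots,L_h$. We regard $r_1,\ldots,r_h$ as
functions on $(\Z/L)^\times$, and we put $r_0=1$. We proceed in three steps.

\medskip
{\it Step 1.} Fix $a\in(\Z/L)^\times$. For large primes $p$ in the class $a$, and for
$n\le h$, Theorem 4.1 gives
$$(\mathcal K\omega)(n)=a_{pn}=r_n(a)\quad\text{in }\mathbb F_p.$$

The image of $V$ in $\Q^{h+1}$ is defined by linear equations with integer
coefficients. The vector $(r_0(a),\ldots,r_h(a))$ satisfies these equations modulo
infinitely many primes, so it satisfies them exactly. Thus there is $\eta_a\in V$ with
$\eta_a(n)=r_n(a)$ for $n\le h$. Writing $\eta_p$ for the differential attached to the
class of $p$, we obtain, for almost all $p$,
$$\mathcal K\omega=\eta_p\quad\text{in }V_p.$$

\medskip
{\it Step 2.} We compute next the other coefficients of $\eta_a$. Fix any $n\ge0$. For
large primes $p'$ in the class $a$, Step 1 and Lemma 4.1 give
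$$\eta_a(n)\equiv a_{p'n}\equiv s_n(p')\pmod{p'}.$$

On the left we have a fixed rational number, and on the right an integer of absolute
value at most $d^n$. So for large $p'$ in the class $a$ we have the equality
$\eta_a(n)=s_n(p')$.

Now fix a prime $p$ not dividing $L$, at which all the $\eta_a$ reduce to elements of
$V_p$. For $n\le h$, and for $p'$ large in the class $a$, Lemma 4.1 gives
$$\eta_a(pn)=s_{pn}(p')\equiv s_n(pp')=r_n(ap)=\eta_{ap}(n)\pmod p.$$

Therefore, for almost all $p$ and for all $a$,
$$\mathcal K\eta_a=\eta_{ap}\quad\text{in }V_p.$$

\medskip
{\it Step 3.} Let $\zeta=\zeta_L$. For $j=1,\ldots,L$ consider the differential
$$\xi_j=\sum_{a\in(\Z/L)^\times}\zeta^{ja^{-1}}\eta_a,$$
where $a^{-1}$ is the inverse modulo $L$. Modulo a prime of $\Q(\zeta)$ above $p$, the
$p$-th root of $\zeta^{ja^{-1}}$ is $\zeta^{j(ap)^{-1}}$. So Step 2 gives
$\mathcal K\xi_j=\xi_j$ modulo almost all primes. By the theorem of the Chudnovskys we
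can write $n_j\xi_j=dg_j/g_j$, with $n_j$ a positive integer.

Steps 1 and 2 give as well
$$\mathcal K(\omega-\eta_1)=\eta_p-\eta_p=0$$
modulo almost all $p$. By Andr\'e's theorem we can write $\omega-\eta_1=dg_0$. Finally,
Fourier inversion gives
$$\eta_1=\frac1L\sum_{j=1}^L\zeta^{-j}\xi_j.$$

The statement follows, with $\gamma_j=\zeta^{-j}/(Ln_j)$.
\end{proof}

For $A_\infty$, with $z=q/(1+q)^2$, the formula reads $f\,dz/z=-dq+dq/q$. This is the
decomposition of the measure $\varepsilon$ of $A_\infty$ into the uniform measure and a
correction of mass zero.

\begin{theorem}
Consider a subfactor with finite conductor and algebraic Poincar\'e series, and let
$\mu$ be the measure with moments $\lp(2k)$. Then $\mu(I)\in\Q(\zeta_L)$ whenever $I$
is a point, or a bounded interval whose endpoints are outside the support of $\mu$.
\end{theorem}

\begin{proof}
Let $G(y)=\int(y-x)^{-1}d\mu(x)$. With $z=1/y$ we have $\omega=-G(y)\,dy$. The function
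$G$ is holomorphic on the complement of the support of $\mu$, which is connected, and it
lifts this complement to $\Sigma(\C)$. By Theorem 5.1 all residues of $\omega$ lie in
$\Q(\zeta_L)$, and its integrals over closed paths lie in $2\pi i\,\Q(\zeta_L)$.

If $I$ is an interval as in the statement, then $2\pi i\,\mu(I)$ is the integral of $G$
over a contour around $I$. This contour lifts to a closed path on $\Sigma(\C)$, which
gives the result.

Let now $I=\{y_0\}$. In the upper half-plane near $y_0$, the function $G$ has a Puiseux
expansion. It corresponds to a point of $\Sigma(\C)$, with some ramification index $e$.
We have
$$\mu(\{y_0\})=\lim_{s\downarrow0}is\,G(y_0+is),$$
so $\mu(\{y_0\})$ is the coefficient of $(y-y_0)^{-1}$ in the expansion. The residue of
$\omega$ at our point is then $-e\,\mu(\{y_0\})$, and we are done.
\end{proof}

We can now explain why these results contain the classical theorem.

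\begin{proposition}
The index of an irreducible subfactor of finite depth is a cyclotomic integer.
\end{proposition}

\begin{proof}
The conductor is finite by Proposition 2.1, and $f$ is rational. Let $U$ and $W$ run
through the even and the odd vertices of the principal graph, and let
$$w=\sum_Ud(U)^2=\sum_Wd(W)^2$$
be the global index. We have $\mu(\{\lambda\})=1/w$, so $w\in\Q(\zeta_L)$ by Theorem 5.2.

Each $d(W)^2$ is the Perron-Frobenius eigenvalue of the fusion matrix of
$W\otimes\overline W$. It is therefore an algebraic integer which dominates its
conjugates in absolute value. If $\sigma$ fixes $\zeta_L$, then $\sigma(w)=w$, and this
forces $\sigma(d(W)^2)=d(W)^2$ for every $W$. The neighbor of the distinguished vertex
has $d(W)^2=\lambda$. Thus $\lambda\in\Z[\zeta_L]$.
\end{proof}

\section{Quantum groups and Hadamard matrices}

Let $G$ be a compact matrix quantum group of Kac type, with Haar state $h$ and
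fundamental corepresentation $u\in M_d(C(G))$. We take $Y=u$. Then $P_l$ is the space of
fixed vectors in $(\C^d)^{\otimes l}$, and $\rho_l$ is the cyclic shift of the tensor
factors. The projection onto $P_l$ has entries $h(u_{i_1j_1}\cdots u_{i_lj_l})$, so
$$\overline{t_1(l)}=\sum_{i_1,\ldots,i_l}h(u_{i_1i_2}u_{i_2i_3}\cdots u_{i_li_1})
=(\tr\otimes h)(u^l).$$

In other words, $m$ is the spectral measure of the unitary $u^*$ with respect to
$\tr\otimes h$.

We say that $G$ is defined over $K\subset\C$ if the intertwiner spaces between the
tensor words in $u$ and $\bar u$ are spanned by matrices with entries in $K$. If these
spaces are generated by finitely many intertwiners, then $K$ can be taken finitely
generated.

\begin{theorem}
If $G$ is defined over a finitely generated field, then Theorems 3.1 and 4.1 apply to
$u$. If $G$ is defined over a cyclotomic field, then the spectral measure of $u$ is
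cyclotomic. In particular the sequence $(\tr\otimes h)(u^l)$ is then eventually periodic.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma 2.1.

Let $K$ be cyclotomic, and let $\sigma$ be an automorphism of $K$. Apply $\sigma$ to the
entries of all intertwiners with entries in $K$, and take complex linear spans. The new
spaces are stable under composition and tensor product. They are stable under adjoints,
because $\sigma$ commutes with complex conjugation. They also contain the duality vectors
$\sum e_i\otimes e_i$, whose left and right traces are both the usual matrix trace.

After adding subobjects and direct sums, we obtain a rigid $C^*$-tensor category with
simple unit. Its generating object has dimension $d$, and its rotation traces are the
numbers $\sigma(t_1(l))$. Proposition 1.1 gives $|\sigma(t_1(l))|\le d$, and Theorem 3.2
applies.
\end{proof}

The second assertion covers the quantum automorphism group of every finite graph, since
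its intertwiners are generated by matrices with integer entries.

Finally, let $H$ be a complex Hadamard matrix of order $d$. The spaces $P_l$ of its
subfactor are the spaces of fixed vectors of a quantum permutation group, with the cyclic
shift as rotation. The intertwiners of this quantum group are the solutions of linear
equations whose coefficients are rational functions of the entries of $H$ (\cite{jo2},
\cite{bn}). So Theorem 6.1 has the following consequence.

\begin{theorem}
For every complex Hadamard matrix of order $d$ there are a modulus $L$ and a function
$r:(\Z/L)^\times\to\{-d,\ldots,d\}$ such that the principal graph of its subfactor
satisfies
$$\lp(2p)\equiv r(p)\pmod p$$
for all but finitely many primes $p$. If the entries of the matrix are roots of unity,
then the rotation measure is cyclotomic.
\end{theorem}

\begin{proof}
The associated quantum permutation group is of Kac type, and is defined over the field
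generated by the entries of the matrix. This field is finitely generated, and it is
cyclotomic when the entries are roots of unity. Both assertions follow from Theorem 6.1.
\end{proof}

\end{document}
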